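\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{conv*}{Convention}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ffo}{\mathcal F_{\mathrm{fo}}}
\newcommand{\eps}{\epsilon}
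\newcommand{\bigast}{\mathop{\raisebox{-.2ex}{\Large$*$}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GF}{GF}

\title{On the first-order alternative for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Pi showed that the first-order fundamental group of the free
group factors is $\bR_+$, trivial, or infinite cyclic, and the first case is
now known to hold. We place the free group factors in a family of free
products indexed by the countable closed subsets of $\bR_+$, classify this
family up to elementary equivalence, and decide the trichotomy for each of its
members. All three cases occur, the third with any prescribed generator. Thus
every closed subgroup of $\bR_+$ is the first-order fundamental group of a
II$_1$ factor. We also extend the triviality of the first-order fundamental
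group from matrix ultraproducts to their finite free products with one another
and with free group factors.
\end{abstract}
\maketitle

\section{Introduction}

Every II$_1$ factor $\cM$ comes with a one-parameter family of amplifications
$\cM_t$, $t\in\bR_+$. The scales $t$ for which $\cM_t\cong\cM$ make up the
\textbf{fundamental group} $\cF(\cM)$. Asking only that $\cM_t$ and $\cM$ be
elementarily equivalent, one obtains the \textbf{first-order fundamental group}
$\Ffo(\cM)$ of Goldbring and Hart \cite{GH}, a closed subgroup of $\bR_+$
containing $\cF(\cM)$.

The interpolated free group factors $L(\F_r)$, $1<r<\infty$, of Dykema
\cite{Dyk} and R\u adulescu \cite{Rad} are the amplifications of $L(\F_2)$, so
their classification up to elementary equivalence amounts to computing
$\Ffo(L(\F_2))$. Goldbring and Pi \cite{GP} obtained the following trichotomy.

\begin{thm}\label{GPthm}
The groups $\Ffo(L(\F_r))$, $1<r<\infty$, coincide, and their common value is
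\begin{enumerate}
\item $\bR_+$, in which case these factors have a single theory, or
\item $\{1\}$, in which case their theories are pairwise distinct, or
\item $\alpha^{\bZ}$ for some $\alpha>1$.
\end{enumerate}
\end{thm}

For the free group factors themselves the matter is now closed. OpenAI
\cite{OAI} proved that they are all isomorphic to $L(\F_\infty)$, so that (1)
holds, and Shlyakhtenko \cite{Shl} showed that the inclusions
$L(\F_n)\subseteq L(\F_{n+1})$, $n\geq2$, are elementary. The first factors
with $\Ffo\neq\bR_+$ were found by Ando and Goldbring \cite{AG} and,
independently, by Alekseev and Thom \cite{AT}: matrix ultraproducts fall under
(2). As far as we know, no II$_1$ factor has been shown to fall under (3). We
are thus led to the following question.

\begin{question}\label{mainq}
Which cases of the trichotomy occur for the free products $L(\F_r)*\cA$?
Which closed subgroups of $\bR_+$ are first-order fundamental groups?
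\end{question}

Our main result answers both parts. Fix a nonprincipal ultrafilter $\cU$ on
$\bN$ and any separable II$_1$ factor $\cB\equiv\prod_\cU M_{2^{8n^2}}(\bC)$.
For a countable (possibly finite or empty) set $S\subseteq\bR_+$, put
\[
\cN_S:=L(\F_\infty)*\Big(\bigast_{s\in S}\cB_s\Big).
\]
By \cite{OAI}, any $L(\F_r)$ may be substituted for $L(\F_\infty)$ here, and
$S=\emptyset$ is then the setting of Theorem \ref{GPthm}. Our proofs do not
use \cite{OAI}.

\begin{main}\label{mainA}
If $\cN_S\equiv\cN_T$, then $S$ and $T$ have the same closure in $\bR_+$. For
countable closed sets $S,T\subseteq\bR_+$ and $t>0$, we have
\[
(\cN_S)_t\equiv\cN_T\iff(\cN_S)_t\cong\cN_T\iff tS=T.
\]
Consequently, for such $S$, the groups $\Ffo(\cN_S)$ and $\cF(\cN_S)$ both equal
\begin{enumerate}
\item $\bR_+$, if $S$ is empty;
\item $\{1\}$, if there is no $t>1$ with $tS=S$;
\item $\alpha^\bZ$ in all other cases, where $\alpha$ is the least $t>1$ with
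$tS=S$.
\end{enumerate}
\end{main}

Taking $S$ to be $\emptyset$, $\{1\}$ or $\alpha^\bZ$, and noting that the
fundamental group of an ultrapower of $\cM$ lies between $\cF(\cM)$ and
$\Ffo(\cM)$, we obtain:

\begin{cor}
A subgroup $H\leq\bR_+$ is the first-order fundamental group of a II$_1$ factor
if and only if it is closed. In that case there is a separable II$_1$ factor
all of whose ultrapowers have fundamental group $H$.
\end{cor}

The particular matrix sizes above serve to control infinitely many scales at
once, and for finite free products they can be arbitrary. Call a II$_1$ factor
\textbf{pseudomatricial} if it is elementarily equivalent to a matrix
ultraproduct, and call a separable tracial von Neumann algebra
\textbf{embeddable} if it embeds in an ultrapower of the hyperfinite II$_1$
factor $\cR$.

\begin{main}\label{mainB}
Let $\cM_1,\ldots,\cM_m$ be separable II$_1$ factors with $\cM_1$
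pseudomatricial. Suppose that each of the others is pseudomatricial, an
interpolated free group factor, or an embeddable factor with property Gamma.
Then $\Ffo(\cM_1*\cdots*\cM_m)=\{1\}$.
\end{main}

The case $m=1$ is the theorem of \cite{AG,AT}. One cannot pass formally from
this case to the general one: by a result of Peterson \cite{Pet}, the theories
of the components do not even determine the theory of a free product.

Let us describe the proofs and their debts to earlier work. Free products of
amplifications were used by Ioana, Peterson and Popa \cite{IPP} to prescribe
the ordinary fundamental group, and we rely on their intertwining theorem.
Deformation/rigidity theory was brought to bear on elementary equivalence by
Peterson \cite{Pet}, whose Bass--Serre theorem for ultraproducts treats
asymptotically commutative components containing property (T) subfactors. The
idea of reading matrix sizes from definable discrete groups, and of defining
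such groups by a multiplicative unitary, is due to Ando and Goldbring
\cite{AG}. Certifying dimensions through the stability of Pauli groups is also
familiar from quantum information theory; see \cite{GoHa,NV}.

We add two ingredients. The first is that a uniformly discrete set defined by a
quantifier-free formula is automatically rigid under deformations. An
irreducible Pauli group that is approximately definable in a free product can
therefore be moved into one component, where it is still approximately
definable. The error does not depend on the formula or on the number of
components. The second is a definable ring structure on the Pauli group, which
confines its order to a set so sparse that distant amplifications of $\cB$
cannot imitate $\cB$.

Section 2 collects the results that we quote. Section 3 introduces our
invariant and studies it in matrix algebras, and Section 4 describes its
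behavior under free products. The two theorems are proved in Section 5, and
Section 6 contains some complements.

\section{Preliminaries}

\subsection{Model-theoretic conventions}

We use the continuous logic of tracial von Neumann algebras \cite{FHS}.
Embeddings and automorphisms preserve traces, separability and all distances
$d(\cdot,\cdot)$ refer to $\|\cdot\|_2$, and $\cU$ denotes a nonprincipal
ultrafilter on $\bN$. A \textbf{quantifier-free formula over $\cM$} is a
continuous real function of the traces of finitely many $*$-monomials in the
variables and in parameters from $\cM$. It can be evaluated in any tracial
extension of $\cM$. On norm-bounded sets it is uniformly $\|\cdot\|_2$-continuous
in the variables and the parameters. The unitary group is definable, so we may
quantify over it.

If $\cM\subseteq\widetilde\cM$ is \textbf{existential}, then any finite system
of strict inequalities between quantifier-free formulae over $\cM$ that has a
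unitary solution in $\widetilde\cM$ has one in $\cM$. The following is a
consequence of Popa's free independence theorem \cite{Popa}; see
\cite[Section 4.3]{GP}.

\begin{fact}\label{popa}
If $\cM$ is a separable II$_1$ factor and $\cA$ is embeddable, then
$\cM\subseteq\cM*\cA$ is existential. Countable free products of embeddable
algebras are embeddable.
\end{fact}

\subsection{Amplifications}

Amplification commutes with ultrapowers and preserves elementary equivalence
\cite[Section 2.2]{GP}. Hence $\Ffo(\cM_t)=\Ffo(\cM)$. Moreover, if the II$_1$
factor $\cM$ is elementarily equivalent to $\prod_\cU M_{k_n}(\bC)$ and
$\lim_\cU l_n/k_n=t>0$, then $\cM_t\equiv\prod_\cU M_{l_n}(\bC)$. Property Gamma
and embeddability also pass to amplifications.

\begin{fact}[\cite{DR}]\label{DRfact}
Let $(\cM_i)_{i\in I}$ be separable II$_1$ factors with free product $\cM$.
\begin{enumerate}
\item If $I$ is countably infinite, then $\cM_t\cong\bigast_i(\cM_i)_t$ for all
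$t>0$.
\item If $2\leq|I|<\infty$ and $0<t<1/2$, then
$\cM_t\cong\big(\bigast_i(\cM_i)_t\big)*L(\F_r)$, where $r=(|I|-1)(t^{-2}-1)$.
\end{enumerate}
\end{fact}

Since $L(\F_\infty)\cong\cR*\cR*\cdots$ \cite{Dyk}, item (1) gives
\begin{equation}\label{scale}
(\cN_S)_t\cong\cN_{tS}\qquad(t>0).
\end{equation}

\subsection{Subfactors of free products}

By a \textbf{deformation} we mean a pointwise $\|\cdot\|_2$-continuous path of
automorphisms $(\alpha_t)_{t\in[0,1]}$ with $\alpha_0=\mathrm{id}$. Let
$w_1,w_2$ be the canonical generators of $L(\F_2)$, and define $w_j^t$ using the
principal logarithm. The \textbf{free deformation} of $\cM_1*\cM_2*L(\F_2)$ acts
as $\Ad(w_j^t)$ on $\cM_j$ and fixes $L(\F_2)$.

\begin{fact}[\cite{IPP}; see also {\cite[Theorem 2.11]{Io}}]\label{IPPfact}
Let $\cP$ be a von Neumann subalgebra of $\cM=\cM_1*\cM_2$. Suppose that, for
some $t\in(0,1)$, the free deformation satisfies $\|\alpha_t(u)-u\|_2\leq1/2$
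for all $u\in U(\cP)$. Then there are $j\in\{1,2\}$, projections $q\in\cP$ and
$r\in\cM_j$, a normal unital $*$-homomorphism $\sigma:q\cP q\to r\cM_jr$, and a
nonzero partial isometry $v\in q\cM r$ with $av=v\sigma(a)$ for all
$a\in q\cP q$.
\end{fact}

Recall also that $L^2(\cM*\cA)\ominus L^2(\cM)$ is a multiple of the coarse
$\cM$-bimodule. Thus the relative commutant of a diffuse subalgebra of a corner
of $M_k(\cM)$ does not grow on passing to the same corner of $M_k(\cM*\cA)$. The
next lemma is a standard consequence.

\begin{lem}\label{conjugate}
In Fact \ref{IPPfact}, suppose that $\cM_1,\cM_2$ are II$_1$ factors and
$\cP'\cap\cM=\bC$. Then $\cP$ is unitarily conjugate in $\cM$ to a subalgebra of
$\cM_1$ or of $\cM_2$.
\end{lem}

\begin{proof}
By irreducibility, $\cP$ is a II$_1$ factor and $vv^*=q$. The projection $v^*v$
commutes with the diffuse algebra $\sigma(q\cP q)$, so it lies in $\cM_j$, and
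$v^*\cP v\subseteq\cM_j$. Shrinking $q$ and $v$, assume that $\tau(q)=1/k$.
Choose partial isometries $x_1,\ldots,x_k\in\cP$ and $y_1,\ldots,y_k\in\cM_j$
with $x_i^*x_i=q$, $y_i^*y_i=v^*v$ and $\sum x_ix_i^*=\sum y_iy_i^*=1$. Then
$w=\sum x_ivy_i^*$ is unitary and $w^*\cP w\subseteq\cM_j$.
\end{proof}

\subsection{Approximate representations}

For a finite factor $\cM$, we give $M_2(\cM)$ the trace $\Tr$ with $\Tr(1)=2$
and the associated $2$-norm. We identify $\cM$ with the corner cut out by
$e:=e_{11}$.

\begin{fact}[{\cite[Section 3]{DOT}}]\label{DOTfact}
There are absolute constants $C,\eps_0>0$ with the following property. Let $G$
be a countable amenable group, $\cM$ a finite factor, and $0<\eps<\eps_0$. If
$f:G\to U(\cM)$ satisfies $\|f(g)f(h)-f(gh)\|_2\leq\eps$ for all $g,h$, then
there are a projection $p\in M_2(\cM)$ and a homomorphism
$\rho:G\to U(pM_2(\cM)p)$ with $\|\rho(g)-f(g)\|_2\leq C\eps$ for all $g$.
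\end{fact}

In \cite{DOT}, $\rho$ takes values in a corner $P(\cM\bar\otimes B(\ell^2))P$,
and there is a partial isometry $U=PUe$ such that $f(g)-U^*\rho(g)U$, $e-U^*U$
and $P-UU^*$ have $2$-norm at most a constant times $\eps$. To get the form
above, conjugate $\rho$ by $U+U'$, where $U'U'^*=P-UU^*$ and
$U'^*U'\leq e_{22}$.

We will freely use three elementary perturbation facts. Projections satisfy
$|\Tr(p)-\Tr(q)|\leq\|p-q\|_2^2$. Projections of equal trace in a finite factor
are conjugate by a unitary $w$ with $\|w-1\|_2$ at most an absolute constant
times $\|p-q\|_2$. A unitary within $\delta$ of a von Neumann subalgebra is
within $2\delta$ of its unitary group.

\section{Pauli rings in finite factors}

\subsection{The invariant}

\begin{defn}
A \textbf{Pauli ring} is a group $G$ with center $\{1,z\}$ of order two,
together with a multiplication on $V:=G/\{1,z\}$ that makes $V$ a unital ring of
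characteristic $2$ whose addition is the quotient group law. We set
$\chi(g_1,g_2,g_3)=0$ if the ring product of the classes of $g_1$ and $g_2$ is
the class of $g_3$, and $\chi(g_1,g_2,g_3)=1$ otherwise.
\end{defn}

Pauli rings are axiomatized by a single sentence of classical logic. Their
underlying groups are nilpotent, hence amenable.

\begin{defn}\label{copy}
Let $\cM$ be a finite factor, $G$ a Pauli ring, $L\geq1$ and $\eps\geq0$. An
\textbf{$(L,\eps)$-copy} of $G$ in $\cM$ is a map $f:G\to U(\cM)$ for which there
are quantifier-free formulae $\varphi(u)\geq0$ and $\psi(u_1,u_2,u_3)$ over $\cM$
such that
\begin{itemize}
\item[(a)] $\|f(g)f(h)-f(gh)\|_2\leq\eps$ and $\|f(z)+1\|_2\leq\eps$;
\item[(b)] $\|a-\tau(a)\|_2\leq\sup_{g}\|[a,f(g)]\|_2+\eps$;
\item[(c)] $d(u,f(G))-\eps\leq\varphi(u)\leq L\,d(u,f(G))+\eps$;
\item[(d)] $|\psi(\vec u)-\chi(\vec g)|\leq L\sum_{j=1}^3\|u_j-f(g_j)\|_2+\eps$.
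\end{itemize}
Here $g,h,g_j$ range over $G$, $a$ over the contractions of $\cM$, and $u,u_j$
over $U(\cM)$. For a classical sentence $\theta$ in the language of rings, we
write $\cM\Vdash_{L,\eps}\theta$ if $\cM$ contains an $(L,\eps)$-copy of a Pauli
ring with $V\models\theta$. We write $\cM\Vdash_L\theta$ if this holds for all
$\eps>0$.
\end{defn}

\begin{conv*}
The constants implicit in $O(\cdot)$ depend only on $L$. In particular, they do
not depend on $\cM$, $G$, $\theta$, $\varphi$ or $\psi$. Unless stated otherwise,
$\eps$ is positive and smaller than a threshold depending only on $L$.
\end{conv*}

The conditions weaken as $L$ or $\eps$ increases. A map into $U(\cM)$ that is
uniformly within $\delta$ of an $(L,\eps)$-copy is an $(L,\eps+3L\delta)$-copy.
Copies are also uniformly discrete:
\begin{equation}\label{sep}
\|f(g)-f(h)\|_2\geq5/4\qquad(g\neq h).
\end{equation}
Indeed, $f(g)^*f(h)$ is within $\eps$ of $f(k)$, where $k=g^{-1}h$. If $k=z$,
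then $f(k)$ is within $\eps$ of $-1$. Otherwise $lk=zkl$ for some $l\in G$, so
$f(l)f(k)f(l)^*$ is within $O(\eps)$ of $-f(k)$, and $\tau(f(k))=O(\eps)$.

\begin{prop}\label{transfer}
Suppose that $\cM\Vdash_{L,\eps}\theta$ and $\cM\equiv\prod_\cU\cM_n$, where the
$\cM_n$ are finite factors. Then $\cM_n\Vdash_{L,O(\eps)}\theta$ for
$\cU$-almost all $n$. In particular, the relation $\cM\Vdash_L\theta$ depends
only on the theory of $\cM$.
\end{prop}

\begin{proof}
Let $f,\varphi,\psi$ be as in Definition \ref{copy}, with parameters $\vec x$.
By countable saturation, some tuple $(\vec x_n)_\cU$ has the same type as
$\vec x$. We interpret $\varphi$ and $\psi$ in $\cM_n$ using $\vec x_n$. Put
\[
Z(\eta):=\{v\in U(\cM):\varphi(v)\leq\eta\},\qquad
Z_n:=\{v\in U(\cM_n):\varphi(v)\leq2\eps\}.
\]
By (c), $f(G)\subseteq Z(\eps)$, and each point of $Z(3\eps)$ has distance at
most $4\eps$ from $f(G)$.

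We use the following instance of approximate satisfaction (cf.\ \cite{HI}).
Consider a prenex statement whose matrix is a positive Boolean combination of
weak inequalities between quantifier-free formulae in $\vec x$. Its variables
are of three kinds: contractions $a$, unitaries $u$, and restricted unitaries
$v$. Suppose that it holds in $\cM$ when $\forall v$ ranges over $Z(3\eps)$ and
$\exists v$ over $Z(\eps)$. Then, for almost all $n$, it holds in $\cM_n$ with
every $v$ ranging over $Z_n$ and every inequality relaxed by $\eps$. To see
this, translate $s\leq s'$ as $(s-s')_+$, conjunction and disjunction as $\max$
and $\min$, unrestricted quantifiers as $\sup$ and $\inf$, and restricted
quantifiers as
\[
\sup_v\min\big((3\eps-\varphi(v))_+,\ \cdot\ \big),\qquad
\inf_v\max\big((\varphi(v)-\eps)_+,\ \cdot\ \big).
\]
The resulting formula vanishes at $\vec x$. It is therefore less than $\eps$ at
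$\vec x_n$ for almost all $n$, which gives the assertion.

By (a)--(d) and \eqref{sep}, this principle applies to the following statements,
for a suitable $\delta=O(\eps)$:
\begin{itemize}
\item[(i)] $\forall v_1,v_2$: $\|v_1-v_2\|_2\leq\delta$ or
$\|v_1-v_2\|_2\geq9/8$;
\item[(ii)] $\forall v_1,v_2\,\exists v_3$: $\|v_1v_2-v_3\|_2\leq\delta$, and
$\exists v$: $\|v+1\|_2\leq\delta$;
\item[(iii)] $\forall\vec v$: $|\psi(\vec v)|\leq\delta$ or
$|\psi(\vec v)-1|\leq\delta$;
\item[(iv)] $\forall\vec u\,\forall\vec v$:
$|\psi(\vec u)-\psi(\vec v)|\leq L\sum_j\|u_j-v_j\|_2+\delta$;
\item[(v)] $\forall a\,\exists v$: $\|a-\tau(a)\|_2\leq\|[a,v]\|_2+\delta$;
\item[(vi)] $\forall u\,\exists v$: $\|u-v\|_2\leq\varphi(u)+\delta$, and
$\forall u\,\forall v$: $\varphi(u)\leq L\|u-v\|_2+\delta$.
\end{itemize}
Take $n$ for which they all transfer. By (i), being at distance less than $1/2$
is an equivalence relation on $Z_n$, with classes of diameter $O(\eps)$. Let
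$G_n$ be the set of classes and $f_n:G_n\to Z_n$ a section. Then (ii) defines a
binary operation on $G_n$ and an element $z\in G_n$. By (iii) and (iv), rounding
$\psi$ defines a function $\chi:G_n^3\to\{0,1\}$. Statements (ii)--(vi) show
that $f_n$ satisfies (a)--(d) with constants $(L,O(\eps))$.

It remains to transfer the classical sentence $\Theta$ which says that the
structure is a Pauli ring with $V\models\theta$. Write $\Theta$ in prenex form,
with negations applied only to the atomic relations $g_1=g_2$, $g_1g_2=g_3$,
$g_1=z$ and $\chi(\vec g)=0$. To these relations attach the quantities
\[
\|v_1-v_2\|_2,\qquad\|v_1v_2-v_3\|_2,\qquad\|v_1+1\|_2,\qquad\psi(\vec v).
\]
Regard each point of $Z(3\eps)$ as representing the element of $G$ whose image
is nearest to it. Both on $Z(3\eps)$ and on $Z_n$, each quantity is $O(\eps)$ if
the relation holds of the represented elements, and is at least $1-O(\eps)$
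otherwise. Replace each atomic relation in $\Theta$ by the assertion that its
quantity is at most $1/4$, and each negated one by the assertion that it is at
least $3/4$. The principle applies to the resulting statement, and so
$G_n\models\Theta$ for almost all $n$.

For the last assertion of the proposition, take the sequence $(\cM_n)$ constant.
\end{proof}

\begin{lem}\label{exact}
Let $f$ be an $(L,\eps)$-copy of $G$ in a separable finite factor $\cM$. Then
there are a projection $p\in M_2(\cM)$ and a homomorphism
$\rho:G\to U(pM_2(\cM)p)$ such that
\[
\sup_g\|\rho(g)-f(g)\|_2=O(\eps),\quad\rho(z)=-p,\quad
\rho(G)'\cap pM_2(\cM)p=\bC p.
\]
In particular, $\|p-e\|_2=O(\eps)$ and $\Tr(p)=1+O(\eps^2)$.
\end{lem}

\begin{proof}
By \eqref{sep}, $G$ is countable. Take $p$ and $\rho$ from Fact \ref{DOTfact};
evaluating at the identity gives $\|p-e\|_2=O(\eps)$. Let $q$ be a projection in
$\cA:=\rho(G)'\cap pM_2(\cM)p$. The contraction $eqe\in\cM$ is within $O(\eps)$
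of $q$, so it commutes with $f(G)$ up to $O(\eps)$. By (b), $q$ is within
$O(\eps)$ of $\bC p$, whence $\min(\Tr(q),\Tr(p-q))=O(\eps^2)$.

A maximal abelian subalgebra of $\cA$ must then have an atom $q$ with
$\Tr(p-q)=O(\eps^2)$, since otherwise it would contain a projection with trace
between $\Tr(p)/3$ and $2\Tr(p)/3$. This $q$ is a minimal projection of $\cA$.
Replace $p$ by $q$ and $\rho$ by $q\rho$. Now $\rho(z)=\pm p$, and (a)
determines the sign.
\end{proof}

\subsection{Matrix ultraproducts}

In a pseudomatricial factor, a copy of a Pauli ring constrains the sizes of the
matrices.

\begin{prop}\label{size}
Let $\cM\equiv\prod_\cU M_{k_n}(\bC)$ be a II$_1$ factor, let $t>0$, and suppose
that $\cM_t\Vdash_{L,\eps}\theta$. Then for almost all $n$ there is a finite
ring $V_n\models\theta$ of characteristic $2$ with
\[
\big|\log_2|V_n|-2\log_2(tk_n)\big|=O(\eps).
\]
\end{prop}

\begin{proof}
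Put $l_n=\lceil tk_n\rceil$. By Proposition \ref{transfer}, almost every
$M_{l_n}(\bC)$ contains an $(L,O(\eps))$-copy of a Pauli ring $G_n$ with
$V_n\models\theta$. By \eqref{sep} and compactness, $G_n$ is finite. Lemma
\ref{exact} gives an irreducible representation $\rho$ of $G_n$ of dimension
$l_n'=(1+O(\eps))l_n$ with $\rho(z)=-1$. For noncentral $g$, the matrix $\rho(g)$
is conjugate to its negative and so has trace zero. The images of coset
representatives for $\{1,z\}$ are therefore orthogonal, and by irreducibility
they span $M_{l_n'}(\bC)$. Thus $|V_n|=(l_n')^2$. Finally,
$\lim_\cU l_n/(tk_n)=1$.
\end{proof}

We next construct exact copies. The use of a multiplicative unitary in Step 2
follows \cite{AG}.

\begin{prop}\label{exist}
There is an absolute constant $L_0$ with the following property. If $R_n$ are
finite unital rings of characteristic $2$ with $\lim_\cU|R_n|=\infty$, then
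$\prod_\cU M_{|R_n|^8}(\bC)$ contains an $(L_0,0)$-copy of a Pauli ring with
$V\cong\prod_\cU M_4(R_n)$.
\end{prop}

\begin{proof}
\emph{Step 1: the group and some words.} Let $R=R_n$, and let
$\langle\cdot,\cdot\rangle$ be the dot product for some basis of $R$ over the
two-element field $\GF(2)$. On $\ell^2(R)$, define $X_a\delta_x=\delta_{x+a}$ and
$Z_b\delta_x=(-1)^{\langle b,x\rangle}\delta_x$. The group
\[
G_n:=\{\pm X_{a_1}Z_{b_1}\otimes\cdots\otimes X_{a_8}Z_{b_8}:a_i,b_i\in R\}
\]
acts irreducibly on $\ell^2(R)^{\otimes8}$. Its center is $\{\pm1\}$, and its
other elements have trace zero. The sixteen coordinates
$a_1,\ldots,a_8,b_1,\ldots,b_8$ identify $G_n/\{\pm1\}$ with the additive group
of $M_4(R)$, making $G_n$ a Pauli ring. We write $X_a^{(i)}$ for $X_a$ acting on
the $i$th leg.

By a \emph{word} we mean a product of variables, their inverses and constant
unitaries, where only the values of the constants may depend on $n$. Put
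$c(x,y)=xyx^{-1}y^{-1}$. Let $W_{ij}$ act on legs $i,j$ by
$\delta_x\otimes\delta_y\mapsto\delta_x\otimes\delta_{x+y}$. Conjugation by
$W_{ij}$ preserves $G_n$. It adds $a_i$ to $a_j$, adds $b_j$ to $b_i$, and fixes
the other coordinates. Hence
\[
c(W_{23},c(W_{12},g))=\pm X^{(3)}_{a_1}\qquad(g\in G_n).
\]
Permutations of the legs and Fourier transforms on single legs normalize $G_n$
and permute the sixteen coordinates transitively. So for $1\leq i,j\leq16$ there
is a word $\kappa_{ij}$, mapping $G_n$ into itself, such that the $i$th
coordinate of $\kappa_{ij}(g)$ is the $j$th coordinate of $g$ and all its other
coordinates vanish.

Let $D$ be the Toffoli-type unitary acting on the first three legs by
$\delta_x\otimes\delta_y\otimes\delta_w\mapsto
\delta_x\otimes\delta_y\otimes\delta_{w+xy}$. Then $DX_a^{(1)}D^*$ is induced by
$(x,y,w)\mapsto(x+a,y,w+ay)$, and therefore
\[
c\big(DX_a^{(1)}D^*,X_b^{(2)}\big)=X^{(3)}_{ab}.
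\]
Words can thus extract coordinates, multiply them in $R$, move them, and add
them. Consequently there is a word $\mu(g,h)$ that maps $G_n^2$ into $G_n$ and
induces the multiplication of $M_4(R)$.

Let $\cM=\prod_\cU B(\ell^2(R_n)^{\otimes8})$. The classical ultraproduct
$G=\prod_\cU G_n$ is a Pauli ring and is naturally a subgroup of $U(\cM)$. Let
$f$ be the inclusion. Our words define Lipschitz maps on $U(\cM)$, with absolute
constants. Condition (a) is clear, and (b) holds because averaging conjugation
over $G_n$ gives the trace. Condition (d) holds for
$\psi(\vec u)=1-|\tau(\mu(u_1,u_2)u_3^*)|$, which is Lipschitz and equals $\chi$
on $G^3$. It remains to obtain (c).

\emph{Step 2: one coordinate.} Let $\cA\subseteq\cM$ be the ultraproduct of the
first legs, and let $K=\prod_\cU\{X_a^{(1)}:a\in R_n\}$. For a prime $p$, the
doubly transitive action of $\mathrm{SL}_3(\bZ)$ on the projective plane over
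$\GF(p)$ yields an irreducible representation of dimension $p^2+p$. By the prime
number theorem, we can choose representations $\pi_n$ of $\mathrm{SL}_3(\bZ)$ on
the last seven legs, each irreducible apart from a trivial summand whose relative
dimension tends to $0$. The ultraproduct of the commutants of $1\otimes\pi_n$ is
then $\cA$. Let $y_1,\ldots,y_k\in\cM$ be the images of a fixed finite generating
set. By property (T), $d(u,\cA)$ is at most an absolute constant times
$\sum_i\|[u,y_i]\|_2$.

Write a unitary $u$ on $\ell^2(R)$ as $\sum_ah_aX_a$ with $h_a$ diagonal, so that
$\sum_a\|h_a\|_2^2=1$. Then $W_{12}(u\otimes1)W_{12}^*=\sum_ah_aX_a\otimes X_a$,
and
\begin{align*}
\|W_{12}(u\otimes1)W_{12}^*-u\otimes u\|_2^2
&=2-2\sum_a\|h_a\|_2^2\operatorname{Re}\tau(uX_a)\\
&=\sum_a\|h_a\|_2^2\,\|u-X_a\|_2^2\ \geq\ \min_a\|u-X_a\|_2^2.
\end{align*}
With $F$ the flip of the first two legs, define for $u\in U(\cM)$
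\[
\varphi_0(u)=\sum_i\|[u,y_i]\|_2+\|W_{12}uW_{12}^*-uFuF\|_2.
\]
This formula is Lipschitz and vanishes on $K$. Approximating $u$ by a unitary of
$\cA$ and applying the last estimate, we get $d(u,K)\leq C_0\varphi_0(u)$ with
$C_0$ absolute.

\emph{Step 3: the whole group.} Set
\[
\varphi_1(u)=\sum_{j=1}^{16}\min_\pm\varphi_0(\pm\kappa_{1j}(u))
+\min_\pm\Big\|u\pm\prod_{j=1}^{16}\kappa_{j1}(\kappa_{1j}(u))\Big\|_2.
\]
This formula is Lipschitz and vanishes on $G$. By Step 2, each $\kappa_{1j}(u)$
is within $C_0\varphi_1(u)$ of $G$. The words $\kappa_{j1}$ are Lipschitz and map
$G$ into $G$, so $d(u,G)\leq C_1\varphi_1(u)$ with $C_1$ absolute. Thus
$\varphi=C_1\varphi_1$ satisfies (c).
\end{proof}

\section{Pauli rings in free products}

\subsection{Rigidity from discreteness}

\begin{lem}\label{rigid}
Let $f$ be an $(L,\eps)$-copy of $G$ in $\cM$, with $\varphi$ as in Definition
\ref{copy}. Let $\cM\subseteq\widetilde\cM$ be existential, and let
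$2\eps\leq\eta\leq1/20$.
\begin{enumerate}
\item If $(u_t)$ is a continuous path in $U(\widetilde\cM)$ along which
$\varphi<\eta$, then $\|u_t-u_0\|_2\leq4\eta$ for all $t$.
\item If $(\alpha_t)$ is a deformation of $\widetilde\cM$, then
$\sup_g\|\alpha_t(f(g))-f(g)\|_2\leq8\eps$ for all sufficiently small $t$.
\item Suppose that $\widetilde\cM=\cA_0*\cA_1*L(\F_2)$ and that the parameters of
$\varphi$ lie in $\cA_0$. If $u\in U(\cA_0*\cA_1)$ and $\varphi(u)<\eta$, then
$\|u-E_{\cA_0}(u)\|_2\leq4\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A unitary $u\in\cM$ with $\varphi(u)<\eta$ is within $2\eta$ of $f(G)$. By
\eqref{sep}, the system
\[
\varphi(u)<\eta,\qquad\varphi(v)<\eta,\qquad4\eta<\|u-v\|_2<1
\]
has no unitary solution in $\cM$, and hence none in $\widetilde\cM$. Now apply
the intermediate value theorem to $t\mapsto\|u_t-u_0\|_2$.

(2) Displaying the parameters, we have
$\varphi(\alpha_t(u),\vec x)=\varphi(u,\alpha_t^{-1}(\vec x))$. By uniform
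continuity, there is $t_0>0$ such that $\varphi(\alpha_t(f(g)))<2\eps$ for all
$t\leq t_0$ and all $g$. Apply (1) with $\eta=2\eps$.

(3) Let $\alpha_t$ act as $\Ad(w_1^t)$ on $\cA_1$ and fix $\cA_0*L(\F_2)$. Then
$\varphi(\alpha_t(u))$ is constant, so $\|\alpha_1(u)-u\|_2\leq4\eta$ by (1).
Checking on reduced words gives $E_{\cA_0*\cA_1}(\alpha_1(u))=E_{\cA_0}(u)$, and
the claim follows.
\end{proof}

\begin{cor}\label{gamma}
A II$_1$ factor with property Gamma contains no $(L,\eps)$-copy of a Pauli ring.
\end{cor}

\begin{proof}
Suppose that $f$ is one. Choose a projection $q$ of trace $1/2$ that commutes so
nearly with the parameters that $\varphi(v_tf(g)v_t^*)<2\eps$ for all $g$ and
$t$, where $v_t=\exp(i\pi tq)$. Lemma \ref{rigid}(1) gives
$\|[v_1,f(g)]\|_2\leq8\eps$ for all $g$. Since $\tau(v_1)=0$, condition (b)
yields $1\leq9\eps$, a contradiction.
\end{proof}

\subsection{From a component to the free product}

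\begin{prop}\label{up}
Let $\cM$ be a separable II$_1$ factor and let $\cA$ be embeddable. If
$\cM\Vdash_{L,\eps}\theta$, then $\cM*\cA\Vdash_{40L,O(\eps)}\theta$.
\end{prop}

\begin{proof}
Let $f,\varphi,\psi$ witness the hypothesis. We show that $f,40\varphi,\psi$
witness the conclusion. By Fact \ref{popa}, $\cM$ is existential in
$\cM*\cA*L(\F_2)$. Condition (a) is unchanged. For fixed group elements, (d) and
the inequality $\varphi(u)\leq L\|u-f(g)\|_2+\eps$ are universal conditions over
$\cM$, so they persist.

For the lower bound in (c), take $u\in U(\cM*\cA)$ and put
$\eta=\varphi(u)+2\eps$. If $\eta>1/20$, then $d(u,f(G))\leq2\leq40\eta$.
Otherwise Lemma \ref{rigid}(3) gives $\|u-a\|_2\leq4\eta$, where $a=E_\cM(u)$.
By existentiality, there is $u'\in U(\cM)$ with $\varphi(u')<\eta$ and
$\|u'-a\|_2<5\eta$. Since $d(u',f(G))\leq2\eta$, we get $d(u,f(G))\leq11\eta$. In
both cases, $d(u,f(G))\leq40\varphi(u)+80\eps$.

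For (b), take $p$ and $\rho$ from Lemma \ref{exact}. The algebra $\rho(G)''$ is
irreducible in a II$_1$ factor, hence diffuse, and so it remains irreducible in
$pM_2(\cM*\cA)p$. Given a contraction $a\in\cM*\cA$, the element of least
$2$-norm in the closed convex hull of $\{\rho(g)a\rho(g)^*:g\in G\}$ therefore
lies in $\bC p$. Hence $d(pap,\bC p)\leq\sup_g\|[pap,\rho(g)]\|_2$. Replacing $p$
by $e$ and $\rho$ by $f$ changes each side by $O(\eps)$.
\end{proof}

\subsection{From the free product to a component}

The next lemma is the reason for allowing arbitrary quantifier-free formulae in
Definition \ref{copy}.

\begin{lem}\label{restrict}
Let $f$ be an $(L,\eps)$-copy of $G$ in $\cM*\cA$, where $\cM$ is a II$_1$
factor. If $d(f(g),\cM)\leq\delta$ for all $g$, then $\cM$ contains an
$(L,O(\eps+\delta))$-copy of $G$.
\end{lem}

\begin{proof}
Perturb $f$ by at most $2\delta$ so that it takes values in $U(\cM)$. By
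Kaplansky's density theorem, we may move the parameters of $\varphi$ and $\psi$
into the algebraic free product while changing these formulae uniformly by at
most $\eps$. By freeness, the trace of a $*$-monomial in the new parameters and
in variables from $\cM$ is a fixed polynomial in the traces of $*$-monomials in
those variables and finitely many elements of $\cM$. The restrictions of
$\varphi$ and $\psi$ to $\cM$ are thus quantifier-free formulae over $\cM$.
Conditions (a)--(d) restrict to $\cM$.
\end{proof}

\begin{thm}\label{down}
Let $\cM=\cM_1*\cM_2*\cdots$ be a free product of finitely or countably many
separable II$_1$ factors. If $\cM\Vdash_{L,\eps}\theta$, then
$\cM_i\Vdash_{L,O(\eps)}\theta$ for some $i$. Neither the implicit constant nor
the threshold for $\eps$ depends on the factors or on their number.
\end{thm}

\begin{proof}
Let $f$ be an $(L,\eps)$-copy of $G$ in $\cM$, and put
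$\widetilde\cM=\cM*L(\F_2)$. By Fact \ref{popa}, Lemma \ref{rigid} applies.

\emph{Step 1: reduction to finitely many components.} At the cost of doubling
$\eps$, we may assume that the parameters lie in
$\cM_{\leq m}:=\cM_1*\cdots*\cM_m$ for some $m$. By Lemma \ref{rigid}(3), each
$f(g)$ is within $O(\eps)$ of $\cM_{\leq m}$. By Lemma \ref{restrict},
$\cM_{\leq m}$ contains an $(L,O(\eps))$-copy of $G$. We may therefore assume
that $\cM=\cM_{\leq m}$.

\emph{Step 2: an irreducible subfactor near $f(G)$.} Take $p$ and $\rho$ from
Lemma \ref{exact}. Then $\cP_0=\rho(G)''$ is an irreducible II$_1$ subfactor of
$pM_2(\cM)p$. If $\Tr(p)\geq1$, choose a projection $q\in\cP_0$ of trace $1$ and
let $\cP_1=q\cP_0q$. If $\Tr(p)<1$, choose a partial isometry $v\in M_2(\cM)$
with $v^*v\in\cP_0$, $\Tr(v^*v)=1-\Tr(p)$ and $vv^*\perp p$. In that case put
$q=p+vv^*$ and let $\cP_1$ be generated by $\cP_0$ and $v$, so that
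$p\cP_1p=\cP_0$.

In both cases $\cP_1$ is irreducible in $qM_2(\cM)q$, $\Tr(q)=1$, and
$\|p-q\|_2=O(\eps)$. Conjugate $q$ to $e$ by a unitary within $O(\eps)$ of $1$.
This carries $\cP_1$ to an irreducible subfactor $\cP\subseteq\cM$, and the unit
balls of $\cP$ and $\cP_0$ are at Hausdorff distance $O(\eps)$. In particular,
\begin{equation}\label{near}
\sup_gd(f(g),\cP)=O(\eps).
\end{equation}

\emph{Step 3: $\cP$ is rigid.} We claim that every deformation $(\alpha_t)$ of
$\widetilde\cM$ satisfies
\begin{equation}\label{half}
\sup_{u\in U(\cP)}\|\alpha_t(u)-u\|_2\leq1/2
\quad\text{for all sufficiently small }t.
\end{equation}
Extend $\alpha_t$ entrywise to $M_2(\widetilde\cM)$. For small $t$, Lemma
\ref{rigid}(2) gives $\sup_g\|\alpha_t(\rho(g))-\rho(g)\|_2=O(\eps)$. Let $y$ be
the element of least $2$-norm in the closed convex hull of
$\{\alpha_t(\rho(g))\rho(g)^*:g\in G\}$. It is within $O(\eps)$ of both $p$ and
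$\alpha_t(p)$. By uniqueness, $\alpha_t(\rho(g))y=y\rho(g)$ for all $g$, and so
$\alpha_t(a)y=ya$ for all $a\in\cP_0$. For a contraction $a\in\cP_0$, it follows
that
\[
\|\alpha_t(a)-a\|_2\leq\|\alpha_t(p)-y\|_2+\|y-p\|_2=O(\eps).
\]
By Step 2, a bound $O(\eps)$ also holds on the unit ball of $\cP$, which proves
\eqref{half}. Conjugating the deformation, we see that \eqref{half} holds for
every unitary conjugate of $\cP$ as well.

\emph{Step 4: locating $\cP$.} Suppose that a unitary conjugate of $\cP$ lies in
$\cM_{\leq j}$ with $j\geq2$. Extend the free deformation of
$\cM_{\leq j-1}*\cM_j*L(\F_2)$ to $\widetilde\cM$ by the identity on the
remaining components. By \eqref{half} and Lemma \ref{conjugate}, a unitary
conjugate of $\cP$ lies in $\cM_j$ or in $\cM_{\leq j-1}$. Descending from $j=m$,
we find $i$ and $w\in U(\cM)$ with $w\cP w^*\subseteq\cM_i$. These conjugations
are exact, so no error accumulates.

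Now $\Ad(w)\circ f$ is an $(L,\eps)$-copy of $G$, and by \eqref{near} its values
are within $O(\eps)$ of $\cM_i$. Lemma \ref{restrict} completes the proof.
\end{proof}

\begin{cor}\label{fgf}
For $1<r\leq\infty$, the factor $L(\F_r)$ contains no $(L,\eps)$-copy of a Pauli
ring.
\end{cor}

\begin{proof}
Otherwise, by Proposition \ref{up}, there would be a $(40L,O(\eps))$-copy in
$L(\F_r)*L(\F_\infty)\cong\cR*\cR*\cdots$. Theorem \ref{down} would then give one
in $\cR$, contrary to Corollary \ref{gamma}.
\end{proof}

\section{Deciding the trichotomy}

From now on, $L=40L_0$, where $L_0$ is given by Proposition \ref{exist}.

\subsection{The factors $\cN_S$}

Let $\theta$ be the sentence saying that a ring is prime (for all $a,b\neq0$
there is $c$ with $acb\neq0$) and has a two-element center. By Wedderburn's
theorems, its finite models are exactly the rings $M_m(\GF(2))$, which have order
$2^{m^2}$.

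\begin{lem}\label{detect}
We have $\cB\Vdash_{L_0}\theta$. If $t>0$ and $\cB_t\Vdash_{L,\eps}\theta$, then
$|\log_2t|=O(\eps)$, with a constant independent of $t$.
\end{lem}

\begin{proof}
For the first claim, apply Proposition \ref{exist} with $R_n=M_n(\GF(2))$, and
then Proposition \ref{transfer}. For the second, Proposition \ref{size} provides
positive integers $m_n$ with
\[
|m_n^2-16n^2-2\log_2t|=O(\eps)
\]
for almost all $n$. If $m_n\neq4n$, then $|m_n^2-16n^2|\geq4n$, which is
impossible once $n$ is large in terms of $t$. Hence $m_n=4n$ for some such $n$,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Suppose that $\cN_S\equiv\cN_T$, and let $s\in S$. Amplifying by $1/s$ and using
\eqref{scale}, we get $\cN_{S/s}\equiv\cN_{T/s}$. The factor $\cN_{S/s}$ is the
free product of $\cB$ with an embeddable algebra. By Lemma \ref{detect} and
Proposition \ref{up}, $\cN_{S/s}\Vdash_L\theta$. By Proposition \ref{transfer},
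$\cN_{T/s}\Vdash_L\theta$ as well.

View $\cN_{T/s}$ as a free product of copies of $\cR$ and of the factors
$\cB_{t/s}$, $t\in T$. For every small $\eps$, Theorem \ref{down} and Corollary
\ref{gamma} yield $t\in T$ with $\cB_{t/s}\Vdash_{L,O(\eps)}\theta$. Lemma
\ref{detect} then gives $|\log_2(t/s)|=O(\eps)$. Thus $s\in\overline T$, and by
symmetry $\overline S=\overline T$.

Now let $S$ and $T$ be closed. If $(\cN_S)_t\equiv\cN_T$, then $tS=T$ by
\eqref{scale} and what we have just shown. If $tS=T$, then
$(\cN_S)_t\cong\cN_T$ by \eqref{scale}. This proves the equivalences, and shows
that
\[
\Ffo(\cN_S)=\cF(\cN_S)=\{t\in\bR_+:tS=S\}.
\]
This group is $\bR_+$ when $S$ is empty. Otherwise it is closed and countable,
hence trivial or generated by its least element greater than $1$.
\end{proof}

\subsection{Arbitrary pseudomatricial components}

Here congruences take the place of sparseness.

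\begin{proof}[Proof of Theorem \ref{mainB}]
Put $\cM=\cM_1*\cdots*\cM_m$, and write $\cM_1\equiv\prod_\cU M_{k_n}(\bC)$ with
$k_n\to\infty$. Let $j_n=\lfloor\log_{256}k_n\rfloor-1$ and
$c=\lim_\cU2^{8j_n}/k_n\in(0,1/2)$. By Fact \ref{DRfact}(2), $\cM_c$ is again a
free product of the kind considered, and it has the same first-order fundamental
group as $\cM$. We may thus assume that $\cM_1\equiv\prod_\cU M_{2^{8j_n}}(\bC)$.

Expand $j_n=\sum_{i\geq1}a_{i,n}\,i!$ with $0\leq a_{i,n}\leq i$, and let
\[
R_n=\prod_i\GF(2^{i!})^{a_{i,n}},
\]
a ring of order $2^{j_n}$. Fix $q\geq1$. The digits $a_{i,n}$ with $i<q$ are
constant for almost all $n$. Hence there is a finite ring $E_q$, possibly zero,
such that almost every $M_4(R_n)$ satisfies the following first-order sentence
about a ring $V$: there is a central idempotent $x$ such that $xV\cong E_q$ and
$(1-x)V$ has $\GF(2^{q!})$ as a unital subring. Let $\theta_q$ be the conjunction
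of the first $q$ of these sentences. Every finite model $V$ of $\theta_q$
satisfies
\begin{equation}\label{cong}
\log_2|V|\in\log_2|E_q|+q!\,\bZ.
\end{equation}
By Propositions \ref{exist}, \ref{transfer} and \ref{up}, we have
$\cM\Vdash_L\theta_q$ for all $q$.

Suppose that $\Ffo(\cM)$ is nontrivial, and take $t\in\Ffo(\cM)$ with $t<1/2$.
Fix $l\geq1$. By Proposition \ref{transfer}, $\cM_{t^l}\Vdash_L\theta_q$ for all
$q$. Decompose $\cM_{t^l}$ by Fact \ref{DRfact}(2) (no decomposition is needed if
$m=1$), and apply Theorem \ref{down} to $\theta_q$ with $\eps=1/q$, for large
$q$. By Corollaries \ref{gamma} and \ref{fgf}, the resulting component is
$(\cM_i)_{t^l}$ for some pseudomatricial $\cM_i$. One index $i=i(l)$ occurs for
infinitely many $q$, and then $(\cM_{i(l)})_{t^l}\Vdash_L\theta_q$ for all $q$.

Choose $l<l'$ with $i(l)=i(l')=i$. Apply Proposition \ref{size} to $\cM_i$ at the
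scales $t^l$ and $t^{l'}$, and subtract the two estimates at a common index $n$.
By \eqref{cong}, the number $2(l'-l)\log_2t$ is within $O(\eps)$ of $q!\,\bZ$,
for every $q$ and every small $\eps$. It is therefore zero, contradicting
$t<1/2$.
\end{proof}

\section{Further observations}

The third case of the trichotomy is realized abundantly for each generator.

\begin{cor}
For every $\alpha>1$, there are continuum many separable embeddable II$_1$
factors with first-order fundamental group $\alpha^\bZ$, none of which is
elementarily equivalent to an amplification of another.
\end{cor}

\begin{proof}
For $1<\beta<\sqrt\alpha$, the closed set $S_\beta=\alpha^\bZ\cup\beta\alpha^\bZ$
has stabilizer $\alpha^\bZ$. The least ratio greater than $1$ between two of its
points is $\beta$, so no two of these sets are multiples of one another. Apply
Theorem \ref{mainA}.
\end{proof}

\begin{remark}
The pseudomatricial factors in Theorem \ref{mainB} need not be separable.
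Applying the L\"owenheim--Skolem theorem alternately to the components and to the
free product, and taking unions, one finds separable elementary subfactors of the
$\cM_i$ whose free product is elementary in $\cM_1*\cdots*\cM_m$. For example,
$\big(\prod_\cU M_n(\bC)\big)*L(\F_r)$ has trivial first-order fundamental group
for every $\cU$ and every $r\in(1,\infty]$.
\end{remark}

We have not determined whether the first assertion of Theorem \ref{mainA} has a
converse for sets that are not closed.

\begin{question}
If $S,T\subseteq\bR_+$ are countable and $\overline S=\overline T$, must
$\cN_S\equiv\cN_T$?
\end{question}

\end{document}
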